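\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\RR{{\mathfrak R}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Ext{\mathrm{Ext}}
\def\Ind{\mathrm{Ind}}
\def\fchar{\mathrm{char}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\PGL{\mathrm{PGL}}
\def\Sp{\mathrm{Sp}}
\def\Sz{\mathrm{Sz}}
\def\St{\mathrm{St}}
\def\L{\mathrm{L}}
\def\U{\mathrm{U}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hyperelliptic jacobians and groups of Lie type]
{Hyperelliptic jacobians without complex multiplication and groups of Lie type in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

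\begin{document}

\begin{abstract}
Zarhin proved that in odd characteristic the jacobian of $y^2=f(x)$ is not supersingular, and hence has endomorphism ring $\Z$, if $\Gal(f)$ is $\L_2(2^m)$ ($m\ge3$), $\Sz(2^{2m+1})$ ($m\ge1$) or $\U_3(2^m)$ ($m\ge2$) in its doubly transitive action. We treat all simple groups of Lie type in characteristic $2$, of any rank and in any transitive action. We prove that the jacobian is not supersingular, nor even of CM type, and that no nontrivial element of the group acts on the points of order $2$ as an endomorphism. The only exceptions are $\L_2(4)$ and, in even degree, $\L_3(2)$. Both of them occur.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $\ne2$ with algebraic closure $K_a$, and let $f(x)\in K[x]$ be a separable polynomial of degree $n\ge5$. We write $J(C_f)$ for the jacobian of the hyperelliptic curve
$$C_f:y^2=f(x)$$
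and $\End(J(C_f))$ for its ring of $K_a$-endomorphisms. Zarhin showed that this ring is small when the Galois group $\Gal(f)$ is large. In characteristic zero it is $\Z$ if $\Gal(f)$ is the symmetric or the alternating group \cite{ZMRL}. More generally, if the Galois module of points of order $2$ is \emph{very simple}, then either $\End(J(C_f))=\Z$ or $J(C_f)$ is supersingular \cite{ZTexel}.

In positive characteristic the second possibility has to be excluded by a separate argument. For the symmetric and alternating groups this was completed in \cite{ZBSMF}. In \cite{ZSt} it was done for the groups $\L_2(q)$ ($q\ge8$), $\Sz(q)$ ($q\ge8$) and $\U_3(q)$ ($q\ge4$), with $q$ a power of $2$ and $n=q+1$, $q^2+1$ and $q^3+1$ respectively. These are the simple groups of Lie type in characteristic $2$ that have rank one, apart from $\L_2(4)$, each in its smallest degree. Further groups are studied in \cite{ZProj,EZ}; see also the survey \cite{ZSurvey}. The Galois groups in all these results are doubly transitive.

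The aim of this paper is to remove from \cite{ZSt} both the restriction on the rank and the restriction on the degree. In this generality the module of points of order $2$ is usually far from simple, and its centralizer is large. So the argument of \cite{ZSt}, which rests on an absolutely irreducible representation of defect zero, is not available. We keep its starting point: for a supersingular jacobian the geometric $2$-adic Galois image is a finite symplectic group, and its kernel of reduction modulo $2$ is elementary abelian. We then study how involutions lift to such a group. (Subgroups of $\Sp_{2g}(\Z_2)$ that lift the full symmetric group were studied by Yelton \cite{Yelton}.) In odd degree we obtain a contradiction from the Steinberg modules of the minimal parabolic subgroups. In even degree we use a theorem of Weiss \cite{Weiss} on $2$-adic lattices, and the argument yields a criterion that applies to arbitrary Galois groups.

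\section{Main result}

By a \emph{simple group of Lie type in characteristic $2$} we mean a Chevalley group or a twisted Chevalley group over a finite field of characteristic $2$ that is simple. The derived groups of $\Sp_4(2)$, $G_2(2)$ and ${}^2F_4(2)$ are not included. We write $\RR$ for the set of roots of $f$ and $J_2$ for the kernel of multiplication by $2$ in $J=J(C_f)$. The group $\Gal(f)$ acts faithfully on $J_2$, and $\End(J)/2\End(J)$ is a subalgebra of $\End_{\F_2}(J_2)$. Following \cite{ZTexel}, an $\F_2[G]$-module $V$ is called very simple if $\F_2$ and $\End_{\F_2}(V)$ are the only unital subalgebras of $\End_{\F_2}(V)$ normalized by $G$.

\begin{thm}\label{main}
Let $K$ be a field with $\fchar(K)\ne2$ and $f(x)\in K[x]$ a separable polynomial of degree $n$. Suppose that $\Gal(f)$ contains a transitive subgroup $G$ that is a simple group of Lie type in characteristic $2$. Assume that $G\not\cong\L_2(4)$ and, if $n$ is even, that $G\not\cong\L_3(2)$. Then $J=J(C_f)$ has the following properties.
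\begin{enumerate}
\item[(i)] No element $\sigma\ne1$ of $G$ acts on $J_2$ as an element of $\End(J)$.
\item[(ii)] $J$ is not isogenous over $K_a$ to a power of an elliptic curve. In particular, $J$ is not supersingular.
\item[(iii)] If $\fchar(K)>0$ then $J$ is not of CM type over $K_a$.
\item[(iv)] If the $G$-module $J_2$ is very simple then $\End(J)=\Z$.
\end{enumerate}
\end{thm}

\begin{rem}
For the groups and degrees of \cite{ZSt} the action is automatically transitive, and $J_2$ is very simple \cite{ZTexel,ZPAMS}. Thus the main theorem of \cite{ZSt} is the case of rank one and smallest degree in Theorem \ref{main}. What is new is (i)--(iii) for all ranks and degrees. We do not claim that $\End(J)=\Z$ outside case (iv). We also leave open the determination of all simple groups that are transitive Galois groups of supersingular curves $C_f$.
\end{rem}

The next statement requires no assumption on the structure of $\Gal(f)$ or on the irreducibility of $f$.

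\begin{thm}\label{crit}
Let $\fchar(K)>2$ and let $f(x)\in K[x]$ be a separable polynomial of degree $n\ge5$. Suppose that $\Gal(f)$ contains a $2$-subgroup $U$ such that
\begin{enumerate}
\item[(a)] no root of $f$ is fixed by $U$;
\item[(b)] no subgroup of index $2$ or $4$ in $U$ is invariant under the normalizer of $U$ in $\Gal(f)$.
\end{enumerate}
Then $J(C_f)$ is not of CM type over $K_a$. In particular, it is not supersingular.
\end{thm}

For instance, Theorem \ref{crit} applies to every irreducible $f$ whose Galois group has a minimal normal subgroup of order $2^d\ge8$. It also applies to every irreducible $f$ of even degree whose Galois group is the first Janko group or a Ree group ${}^2G_2(q)$. Indeed, a Sylow $2$-subgroup of such a group is elementary abelian of order $8$, and its normalizer acts on it irreducibly.

\begin{exs}
The hypotheses on $G$ in Theorem \ref{main} cannot be dropped. Let $k$ be an algebraically closed field of characteristic $p>2$. Recall that the curve $y^2=x^p-x$ is supersingular.
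\begin{enumerate}
\item[(i)] Let $p=3$. The polynomial $x^5-zx^3+1$ has Galois group $\L_2(4)$ over $k(z)$, and the jacobian is supersingular \cite[\S6]{ZBSMF}.
\item[(ii)] Let $p=7$ and let $K$ be the field of invariants of $\SL_2(\F_7)$ in $k(u_1,u_2)$. Let $\RR$ consist of the eight elements
$$(au_1+bu_2)^6=\frac{au_1^7+bu_2^7}{au_1+bu_2},\qquad (a:b)\in{\mathbf P}^1(\F_7).$$
Then $\Gal(f)=\L_2(7)\cong\L_3(2)$, and $C_f$ is isomorphic over $K_a$ to the curve $y^2=x^7-x$.
\item[(iii)] Transitivity is needed for every $G$. Let $W$ be a faithful $\F_p[G]$-module, and let $K$ be the field of $G$-invariants in the fraction field of the symmetric algebra of $k\otimes W$. Then $f=\prod_{w\in W}(x-w)$ has Galois group $G$. Over $K_a$ the group $W$ acts on $C_f$ by translations. The quotient by $W$ is rational, and the quotient by each hyperplane of $W$ is isomorphic to $y^2=x^p-x$. Hence $J(C_f)$ is supersingular.
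\end{enumerate}
\end{exs}

In Section \ref{pmain} we deduce Theorems \ref{main} and \ref{crit} from two statements about finite groups. These are formulated in Section \ref{permute} and proved in Sections \ref{odd}--\ref{even}.

\section{Permutation modules and their liftings}\label{permute}

Let a finite group $G$ act on a nonempty finite set $B$. We identify subsets of $B$ with elements of the permutation module $\F_2^B$, which carries the form $\la v,w\ra=\sum_b v(b)w(b)$. Let $(\F_2^B)^0$ be the hyperplane of subsets of even cardinality. We put
$$Q_B=(\F_2^B)^0\ \text{ if $|B|$ is odd},\qquad Q_B=(\F_2^B)^0/\F_2\cdot1_B\ \text{ if $|B|$ is even}.$$
In both cases $Q_B$ is a \emph{symplectic} $G$-module, i.e., its form is invariant, alternating and nondegenerate. The sign $\perp$ denotes an orthogonal direct sum.

\begin{rem}\label{brauer}
Let $R$ be a $2$-group acting on $B$, with set of fixed points $F$. The other orbits have even length. Hence restriction to $F$ preserves the scalar product of two $R$-invariant functions, and the sum of the values of one. This is the simplest instance of the Brauer construction. Recall also that a transitive permutation module of a $2$-group over $\F_2$ is indecomposable. By the Krull--Schmidt theorem, a direct summand of a permutation $\F_2[R]$-module is therefore a permutation module.
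\end{rem}

\begin{defn}
A symplectic $\F_2[G]$-module $V$ is \emph{liftable} if there exist a free $\Z_2$-module $\Lambda$ with a perfect alternating form, an isometry $\Lambda/2\Lambda\cong V$, and a \emph{finite} subgroup $H\subset\Sp(\Lambda)$ that has the same image in $\Sp(V)$ as $G$.
\end{defn}

A liftable module remains liftable after restriction to a subgroup.

\begin{thm}\label{lie}
Let $G$ be a simple group of Lie type in characteristic $2$ that acts transitively on a set $B$ with $|B|>1$. Assume that $G\not\cong\L_2(4)$ and, if $|B|$ is even, that $G\not\cong\L_3(2)$. Then $Q_B$ is not liftable.
\end{thm}

\begin{thm}\label{two}
Let a finite group $\Gamma$ act on $B$, and let $U$ be a normal $2$-subgroup of $\Gamma$ that has no fixed point in $B$. Suppose that the $U$-module $Q_B$ is liftable and that $U$ has no $\Gamma$-invariant subgroup of index $2$. Then
\begin{enumerate}
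\item[(i)] $U$ has a $\Gamma$-invariant subgroup of index $4$;
\item[(ii)] at most three subgroups of index $2$ in $U$ have a fixed point in $B$.
\end{enumerate}
\end{thm}

Both proofs use the following two lemmas.

\begin{lem}\label{pieces}
A liftable $G$-module $V$ is an orthogonal direct sum of nonzero subspaces $V_\chi$ $(\chi\in\Omega)$ that are permuted by $G$ and have the following property. If $G_\chi$ is the stabilizer of $V_\chi$, then a central extension $\tilde G_\chi$ of $G_\chi$ by $\{\pm1\}$ acts on a $\Z_2$-lattice $\Lambda_\chi$ and preserves a perfect alternating form, the element $-1$ acts as $-1$, and $\Lambda_\chi/2\Lambda_\chi=V_\chi$ as symplectic modules.
\end{lem}

\begin{proof}
Let $Z$ be the kernel of $H\to\Sp(V)$. By the Minkowski--Serre lemma, $z^2=1$ for all $z\in Z$. So $Z$ is abelian, and the operators $(1-z)/2$ are commuting self-adjoint idempotents of $\Lambda$. Hence $\Lambda$ is the orthogonal sum of its nonzero eigenlattices $\Lambda_\chi$, where $\chi:Z\to\{\pm1\}$. The group $H$ permutes them. Put $V_\chi=\Lambda_\chi/2\Lambda_\chi$. For $\tilde G_\chi$ take the group of pairs $(g,\pm h|_{\Lambda_\chi})$, where $g\in G_\chi$ and $h\in H$ act in the same way on $V$.
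\end{proof}

We call the subspaces $V_\chi$ the \emph{pieces} of $V$, and we write $v_\chi$ for the components of a vector $v$. An involution $t\in G_\chi$ is called \emph{odd} on $V_\chi$ if $\la v,tv\ra=1$ for some $v\in V_\chi$. A module $V$ is called \emph{$t$-free} if it is free over $\F_2[\la t\ra]$, i.e., if $V^t=(1+t)V$.

\begin{lem}\label{inv}
Let $t\in G_\chi$ be an involution and $\tilde t\in\tilde G_\chi$ a preimage of $t$. If $t$ is odd on $V_\chi$ then $\tilde t^2=-1$. If $\tilde t^2=-1$ then $V_\chi$ is $t$-free and $V_\chi^t$ is totally isotropic.
\end{lem}

\begin{proof}
If $\tilde t^2=1$ then $\la v,\tilde tv\ra=\la\tilde tv,v\ra=-\la v,\tilde tv\ra$ for all $v\in\Lambda_\chi$. So these products vanish, and $t$ is not odd. If $\tilde t^2=-1$ then $\Lambda_\chi$ is a free module over $\Z_2[\sqrt{-1}]$, so $V_\chi$ is $t$-free. Finally, $\la(1+t)v,(1+t)w\ra=\la(1+t)^2v,w\ra=0$ for $v,w\in V_\chi$.
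\end{proof}

\section{Proof of Theorems \ref{main} and \ref{crit}}\label{pmain}

The Galois module $J_2$, with its Weil pairing, is isomorphic to the symplectic module $Q_\RR$; see \cite[Ch.~IIIa]{Mumford} and \cite{ZTexel}. Suppose that $K$ contains all roots of unity. Then the image $H$ of $\Gal(K)$ in the automorphism group of the Tate module $T_2(J)$ preserves the perfect alternating form given by the principal polarization. Its reduction modulo $2$ is $\Gal(f)$.

Suppose in addition that $\fchar(K)=p>0$ and that $J$ is of CM type. By a theorem of Grothendieck \cite{Oort}, $J$ is isogenous over $K_a$ to an abelian variety defined over $\bar\F_p\subset K$. The isogeny is defined over a finite extension of $K$, so in this case $H$ is finite.

\begin{proof}[Proof of Theorem \ref{main} (modulo Theorem \ref{lie})]
We replace $K$ by the fixed field of $G$ and then adjoin all roots of unity. Since $G$ is perfect, we now have $\Gal(f)=G$. By Theorem \ref{lie}, no finite subgroup of $H$ maps onto $G$. In particular $H$ is infinite, which proves (iii).

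Let $\mathcal C$ be the centralizer of $\End(J)$ in $\End_{\Z_2}(T_2(J))$. The group $H$ acts on the algebra $\mathcal C$ by conjugation. Let $H_1$ be the kernel of this action. All endomorphisms of $J$ are defined over a finite extension of $K$, so a subgroup of finite index in $H$ lies in $\mathcal C$. Hence the center of $H_1$ has finite index in $H_1$, and $[H_1,H_1]$ is finite by Schur's theorem. If $H_1$ mapped onto $G$, then so would $[H_1,H_1]$. As $G$ is simple, the normal subgroup $H_1$ has trivial image in $G$. Thus
\begin{equation}\label{quot}
G\ \text{ is a quotient of the compact group }\ H/H_1\subset\Aut(\mathcal C).
\end{equation}

The elements of $G$ that lie in $\End(J)/2\End(J)$ form a normal subgroup. If (i) fails, this subgroup is $G$. Since $\mathcal C$ is a pure sublattice, $\mathcal C/2\mathcal C$ embeds in $\End_{\F_2}(J_2)$, where it commutes with $\End(J)$ and hence with $G$. So $H$ acts trivially on $\mathcal C/2\mathcal C$, and $H/H_1$ is a pro-$2$-group. This contradicts \eqref{quot} and proves (i).

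If $J$ is isogenous to a power of an elliptic curve, then $\mathcal C\otimes\Q$ is either commutative of dimension $\le2$ over $\Q_2$ or the algebra of $2\times2$ matrices. So $H/H_1$ has order $\le2$ or is a compact subgroup of $\PGL_2(\Q_2)$. Such a subgroup fixes a vertex or an edge of the Bruhat--Tits tree and is therefore prosolvable. Again this contradicts \eqref{quot}, which proves (ii).

By (i), the algebra $\End(J)/2\End(J)$ is different from $\End_{\F_2}(J_2)$. It is normalized by $G$. If $J_2$ is very simple, it must be $\F_2$, and (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit} (modulo Theorem \ref{two})]
Let $\Gamma$ be the normalizer of $U$. By (b) we have $U=[U,\Gamma]$, so $U$ remains in the Galois group when all roots of unity are adjoined to $K$. If $J$ is of CM type, then $H$ is finite and the $U$-module $Q_\RR$ is liftable. This contradicts Theorem \ref{two}(i).
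\end{proof}

\section{Odd degree and Steinberg representations}\label{odd}

Let $G$ be a simple group of Lie type in characteristic $2$. We use the standard properties of its split $BN$-pair; see \cite[Ch.~2]{Carter} and \cite[Ch.~2]{GLS}. Let $U$ be a Sylow $2$-subgroup and $N=UT$ its normalizer, where $T$ is abelian of odd order. Let $W$ be the Weyl group, with set of simple roots $\Delta$, simple reflections $s_\alpha$ and representatives $n_w\in G$. The rank of $G$ is $|\Delta|$. The root subgroups $X_\beta$ are normalized by $T$, and $n_wX_\beta n_w^{-1}=X_{w\beta}$. The group $G$ is generated by the $X_{\pm\alpha}$ with $\alpha\in\Delta$, and $s_\alpha$ has a representative $n_\alpha\in\la X_\alpha,X_{-\alpha}\ra$.

For $I\subset\Delta$ let $P_I=\bigcup_{w\in W_I}Nn_wU$ be the parabolic subgroup. Its unipotent radical $U_I$ is the product of the $X_\beta$ over the positive roots $\beta$ outside the span of $I$. If $I=\{\alpha\}$ we write $P_\alpha$ and $U_\alpha$. The next lemma expresses the well-known fact that $U_I$ is weakly closed in $U$.

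\begin{lem}\label{weak}
Let $M$ be a subgroup of $G$ with a Sylow $2$-subgroup $R\subset U$. If $U_I$ fixes a point of $G/M$, then $U_I\subset R$, and this point is $gM$ with $g\in P_I$.
\end{lem}

\begin{proof}
By Sylow's theorem we may write the point as $gM$ with $g^{-1}U_Ig\subset R$. Let $g^{-1}\in Nn_wN$. Then $n_wU_In_w^{-1}\subset U$, so $w$ keeps positive every positive root outside the span of $I$. Hence $w\in W_I$ and $g\in P_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie} for odd $|B|$]
Write $B=G/M$ with $U\subset M$. Suppose that $V=Q_B\subset\F_2^B$ is liftable, with pieces $V_\psi$ $(\psi\in\Omega)$. By Lemma \ref{weak}, the set of fixed points of $U_I$ in $B$ is
$$F_I=P_I/(M\cap P_I).$$
Since $M\ne G$, there is a simple root $\alpha$ with $X_{-\alpha}\not\subset M$. Steps 1 and 3 below apply to every such root.

\emph{Step 1. A Steinberg module.} Put $\Pi=P_\alpha/N$, with base point $o$. The group $U_\alpha$ acts trivially on $\Pi$, and $X_\alpha$ acts regularly on $\Pi\setminus\{o\}$. We have $M\cap P_\alpha\subset N$. Indeed, otherwise $M\cap P_\alpha$ would be transitive on $\Pi$, so it would contain all $P_\alpha$-conjugates of $U$, and hence $X_{-\alpha}$. We get a $P_\alpha$-map $F_{\{\alpha\}}\to\Pi$ with fibers of odd cardinality.

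The Steinberg module $\St=Q_\Pi$ of $P_\alpha$ is simple: its only nonzero $X_\alpha$-invariant vector is $\Pi\setminus\{o\}$, and this vector generates it. Pulling back to $F_{\{\alpha\}}$ and extending by zero, we embed $\St$ isometrically in $V$.

Fix an involution $t\in X_\alpha$, and let $v\in V$ be the image of $\{o,y\}$ for some $y\ne o$. Then
$$1=\la v,tv\ra=\sum_{\psi\in\Omega}\la v_\psi,(tv)_\psi\ra .$$
Choose a $P_\alpha$-orbit $\Omega_\alpha\subset\Omega$ that contributes $1$ to this sum. Let $S_\alpha$ be the projection of $\St$ to $\bigoplus_{\psi\in\Omega_\alpha}V_\psi$. The form does not vanish on $S_\alpha$. So $S_\alpha$ is isomorphic to $\St$ and is nondegenerate.

The terms of the sum are constant on the orbits of the $2$-group $U_\alpha\la t\ra$. Hence some $\chi\in\Omega_\alpha$ is fixed by this group and contributes $1$. The vector $z=v_\chi$ satisfies
$$z,\ tz\in V_\chi^{U_\alpha},\qquad \la z,tz\ra=1 .$$
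By Lemma \ref{inv}, $V_\chi^t$ is totally isotropic, while $V_\chi^{U_\alpha}$ is not. Therefore
\begin{equation}\label{fusion}
t\ \text{ is not conjugate in $G_\chi$ to an element of $U_\alpha$}.
\end{equation}

Let $s\in P_\alpha$ be an involution with exactly one fixed point $y$ in $\Pi$. It lies in the normal Sylow $2$-subgroup of the stabilizer of $y$, so its fixed points in $F_{\{\alpha\}}$ form the whole fiber over $y$. By Remark \ref{brauer},
\begin{equation}\label{fiber}
\la z,sz\ra=\sum_{b\in F_{\{\alpha\}}}z(b)z(sb)=\sum_{b\mapsto y}z(b).
\end{equation}
If this number is $1$, then $s\in G_\chi$ and $s$ is odd on $V_\chi$. The right-hand side is $1$ for $y=o$, and its sum over all $y$ is $0$. So it is also $1$ for some $y\ne o$. Taking for $s$ a conjugate of $t$ that fixes this $y$, we see that
\begin{equation}\label{nofix}
G_\chi\cap P_\alpha\ \text{ has no fixed point in }\Pi .
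\end{equation}

\emph{Step 2. Rank one.} Here $P_\alpha=G$ is $\L_2(q)$, $\Sz(q)$ or $\U_3(q)$, with $q\ge4$. The involutions of $U$ are the nontrivial elements of its center, which has order $q$. By \eqref{fiber}, they all lie in $G_\chi$ and are odd on $V_\chi$. Since $U$ is the only Sylow $2$-subgroup containing $t$, the group $U\cap G_\chi$ is a Sylow $2$-subgroup of $G_\chi$. So every involution of $G_\chi$ is odd on $V_\chi$, and $-1$ is the only involution of $\tilde G_\chi$. A $2$-group with a single involution is cyclic or generalized quaternion. Hence $U\cap G_\chi$ is cyclic or dihedral. As it contains the center of $U$, we get $q=4$ and $|U\cap G_\chi|=4$. Thus $G=\U_3(4)$ and $G_\chi\ne G$.

Let $Y$ be the sum of the pieces in the $G$-orbit of $V_\chi$. A proper subgroup of $\U_3(4)$ has index at least $65$ \cite{Atlas}, so $\dim Y>64$. The module $Y$ is a direct summand of $\F_2^B$, and by Lemma \ref{inv} it is $s$-free for every involution $s$. By Remark \ref{brauer} it is free over $U$, so it is projective. Now $\bar\F_2[B]$ is the sum of the $65$-dimensional modules $\Ind_N^G\lambda$, where $\lambda$ runs over the characters of $N/M$. A nonzero projective summand of such a module has dimension $|U|=64$. Its complement is then the trivial module, which forces $\lambda=1$. By the Krull--Schmidt theorem $\dim Y\le64$, a contradiction.

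\emph{Step 3. Stabilizers in higher rank.} From now on the rank is at least two. Let $\gamma$ be a simple root adjacent to $\alpha$, and put $I=\{\alpha,\gamma\}$. We claim that
\begin{equation}\label{stab}
G_\psi\cap P_I\subset P_\alpha\quad\text{for all }\psi\in\Omega_\alpha .
\end{equation}
Note that $U_\alpha\subset G_\psi$. Suppose that $G_\psi\cap P_I$ contains an element $pn_wp'$ with $p,p'\in P_\alpha$, where $w\in W_I$ is different from $1$ and has minimal length in $\la s_\alpha\ra w\la s_\alpha\ra$. Replacing $\psi$ by $p^{-1}\psi$, we may assume that $p=1$. Then $n_wU_\alpha n_w^{-1}\subset G_\psi$.

By minimality, $w\alpha>0$ and $w^{-1}\alpha>0$. Since $w\ne1$, it follows that $w^{-1}\gamma<0$. The root $\beta=-w^{-1}\gamma$ is positive, and $\beta\ne\alpha$ because $w\beta<0$. Hence $X_{-\gamma}=n_wX_\beta n_w^{-1}\subset G_\psi$. Also $X_\gamma\subset U_\alpha$, so $n_\gamma\in G_\psi$. The root $s_\gamma\alpha$ is positive and different from $\alpha$. Therefore
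$$n_\gamma X_\alpha n_\gamma^{-1}\subset U_\alpha,\qquad U=X_\alpha U_\alpha\subset G_\psi .$$
By \eqref{fusion}, the group $G_\psi$ contains an element $t'=hth^{-1}$, with $h\in P_\alpha$, that is not conjugate in $G_\psi$ to an element of $U_\alpha$. By Sylow's theorem in $G_\psi\cap P_\alpha$, we may assume that $t'\in U$. The only fixed point of $t'$ in $\Pi$ is $ho$, so $h\in N=UT$. Then $t'$ is conjugate under $U$ to an element of $X_\alpha$, and $n_\gamma$ conjugates this element into $U_\alpha$. This contradiction proves \eqref{stab}.

By \eqref{stab}, the sets $g\Omega_\alpha$ with $g\in P_I/P_\alpha$ are disjoint. Hence the subspaces $gS_\alpha$ are mutually orthogonal, and their sum $Y_\alpha$ is a nondegenerate $P_I$-submodule of $V$ isomorphic to $\Ind_{P_\alpha}^{P_I}\St$. The group $U_I$ acts trivially on it. Since $\F_2^\Pi=\F_2\oplus\St$, we have
$$\dim Y_\alpha^N=|N\backslash P_I/N|-|N\backslash P_I/P_\alpha|=|W_I|/2 .$$

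\emph{Step 4. Counting invariants.} By Remark \ref{brauer}, the restriction map $V^{U_I}\to Q_{F_I}$ preserves the forms. So it is injective on every nondegenerate subspace. As $|F_I|$ is odd, $\dim Q_{F_I}^N$ is one less than the number of $N$-orbits in $F_I$. Each of these orbits contains a point $n_wM$ with $w\in W_I$.

If $X_{-\gamma}\subset M$, then $n_\gamma\in M$, and there are at most $|W_I|/2$ orbits. So $Y_\alpha$ does not embed in $Q_{F_I}$, a contradiction.

If $X_{-\gamma}\not\subset M$, we may interchange $\alpha$ and $\gamma$ and obtain $\Omega_\gamma$ and $Y_\gamma$. The orbits $P_I\Omega_\alpha$ and $P_I\Omega_\gamma$ are different. Indeed, otherwise \eqref{stab} for $\gamma$ shows that $G_\chi\cap P_I$ fixes a point $gP_\gamma$ of $G/P_\gamma$. Since $U_\alpha\subset G_\chi$, Lemma \ref{weak} allows us to take $g\in P_\alpha$. Then $G_\chi\cap P_\alpha\subset gNg^{-1}$, contrary to \eqref{nofix}. So $Y_\alpha$ and $Y_\gamma$ are orthogonal, and $Y_\alpha\perp Y_\gamma$ embeds in $Q_{F_I}$. Taking $N$-invariants, we get $|W_I|\le|W_I|-1$. This contradiction ends the proof.
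\end{proof}

\section{Two-groups without fixed points}\label{twogroups}

In this section we prove Theorem \ref{two}. Let $U$ be a finite $2$-group that acts on $B$, not necessarily faithfully, and has no fixed point. Then $|B|$ is even. Let $U_0$ be the intersection of the maximal point stabilizers of $U$. It is a normal subgroup of $U$.

\begin{defn}
An $\F_2[U]$-module is \emph{negligible} if it is a direct sum of modules $\F_2[U/R]$, where each $R$ has a fixed point in $B$. The pair $(U,B)$ is \emph{stably liftable} if
$$Q_B=V_0\perp Y$$
for a liftable submodule $V_0$ and a negligible submodule $Y$.
\end{defn}

By Mackey's formula, stable liftability passes to subgroups without fixed points. We shall see that it also passes to certain quotients, which makes an induction possible.

\begin{lem}\label{negl}
For a nondegenerate submodule $Y\subset Q_B$ the following conditions are equivalent.
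\begin{enumerate}
\item[(a)] $Y$ is negligible.
\item[(b)] $Y$ is the isomorphic image of a submodule $\hat Y\subset(\F_2^B)^0$.
\item[(c)] The orthogonal projection $Q_B\to Y$ extends to a $U$-homomorphism $\F_2^B/\F_2\cdot1_B\to Y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $R$ fixes a point $b$, then an $R$-invariant vector of $Q_B$ has an $R$-invariant representative, namely the one vanishing at $b$. By Frobenius reciprocity, (a) implies (b). If (b) holds, then $\hat Y$ is nondegenerate, so it is a direct summand of $\F_2^B$. This gives (a). Conditions (b) and (c) are dual to each other.
\end{proof}

We use the case $p=2$ of a theorem of Weiss \cite[Theorem 3]{Weiss}: \emph{if $P$ is a finite $2$-group and $\Lambda$ is a $\Z_2[P]$-lattice such that $\Lambda/2\Lambda$ is a permutation module, then $\Lambda$ has a basis that $P$ permutes up to sign.}

\begin{lem}\label{minimal}
Let $(U,B)$ be stably liftable, and choose $Q_B=V_0\perp Y$ with $\dim V_0$ minimal. Then $V_0$ has no nonzero negligible direct summand.
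\end{lem}

\begin{proof}
Let $\Lambda$ and $H$ lift $V_0$. The fiber product $\tilde U$ of $U$ and $H$ over $\Sp(V_0)$ is a finite $2$-group acting on $\Lambda$. For $R\subset U$ let $\tilde R\subset\tilde U$ be its preimage. Call a lattice \emph{monomial} if it is induced from a character $\tilde R\to\{\pm1\}$, where $R$ has a fixed point in $B$. Monomial lattices are indecomposable and self-dual.

Write $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_1$ is a sum of monomial lattices and $\Lambda_0$ has no monomial summand. The form gives an isomorphism $\Lambda_0\oplus\Lambda_1\to\Lambda_0^*\oplus\Lambda_1^*$. Its off-diagonal components are maps between lattices without common summands, so its diagonal components are isomorphisms. Hence $\Lambda=\Lambda_0\perp\Lambda_0^\perp$ with $\Lambda_0^\perp\cong\Lambda_1$. The reduction of $\Lambda_0$ is liftable and that of $\Lambda_1$ is negligible. By minimality, $\Lambda_1=0$.

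Suppose now that $\F_2[U/R]$ is a summand of $V_0$ and that $R$ has a fixed point. Then $R$ has two fixed points $a,b$, and $Q_B\cong\F_2^{B\setminus\{a,b\}}$ as an $R$-module. So $V_0$ is a permutation $R$-module. By Weiss's theorem, $\tilde R$ permutes a basis of $\Lambda$ up to sign.

A pair of vectors $v\in V_0^R$, $\phi\in(V_0^*)^R$ defines homomorphisms
$$\F_2[U/R]\to V_0\to\F_2[U/R].$$
For some pair the composition is invertible. The endomorphism ring of $\F_2[U/R]$ is local, so we may assume that $v$ is the sum of one $R$-orbit in the reduced basis, and that $\phi$ is the sum of one $R$-orbit in the dual basis. If one of these orbits had a stabilizer $R'\ne R$, then the composition would factor through the indecomposable module $\F_2[U/R']$ of larger dimension, which is impossible. So both orbits are singletons, and $v$ and $\phi$ lift to eigenvectors of $\tilde R$. These define homomorphisms $\Lambda'\to\Lambda\to\Lambda''$, with $\Lambda'$ and $\Lambda''$ monomial, whose composition is invertible modulo $2$ and hence invertible. Thus $\Lambda$ has a monomial summand, a contradiction.
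\end{proof}

\begin{lem}\label{reduce}
Let $(U,B)$ be stably liftable, and let $F$ be the set of fixed points of $U_0$. Then $(U/U_0,F)$ is stably liftable.
\end{lem}

\begin{proof}
Every point stabilizer lies in a maximal one, so there is a $U$-map $r:B\setminus F\to F$. The group $U_0$ acts on each fiber of $r$ without fixed points, so the fibers have even cardinality. The sets $\{b,r(b)\}$ span a copy of $\F_2^{B\setminus F}$ in $(\F_2^B)^0$. Its orthogonal complement in $\F_2^B$ consists of the functions $h$ with $h(b)=h(r(b))$ for all $b\notin F$. Restriction to $F$ maps this complement isometrically onto $\F_2^F$. Hence
$$Q_B\cong Q_F\oplus\F_2^{B\setminus F}.$$
Choose $V_0$ as in Lemma \ref{minimal}. By the Krull--Schmidt theorem it is isomorphic to a summand of $Q_F$, so $U_0$ acts trivially on it. Since $F\ne\emptyset$, the functions representing vectors of $V_0$ are $U_0$-invariant. By Remark \ref{brauer}, restriction to $F$ embeds $V_0$ isometrically in $Q_F$. Write $Q_F=V_0\perp Y'$. Cancelling $V_0$, we get $Y\cong Y'\oplus\F_2^{B\setminus F}$. So $Y'$ is a sum of modules $\F_2[U/R]$, where $R$ contains $U_0$ and has a fixed point. This point lies in $F$.
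\end{proof}

Next we consider a central involution of $U$, first with fixed points and then without. An orbit of length $2$ defines a nonzero homomorphism $U\to\F_2$, which we call its \emph{character}.

\begin{lem}\label{fixed}
Let $(U,B)$ be stably liftable, and let $t$ be a central involution of $U$ whose set $F$ of fixed points is nonempty. Let $R$ be a maximal point stabilizer with $t\notin R$. Then $F$ contains an odd number of $U$-orbits of length $2$. The characters of these orbits have the same restriction to $R$, and this restriction is nonzero.
\end{lem}

\begin{proof}
By maximality, $R$ has no fixed point in $F$. Choose $a\in F$ and a point $b$ fixed by $R$. Let $w\in Q_B$ be the class of $1_F$. Then $\la v,tv\ra=\la v,w\ra$ for all $v\in Q_B$.

Write $Q_B=V_0\perp Y$. Let $V_1$ be the sum of the $t$-stable pieces of $V_0$ on which $t$ is odd. It is $U$-stable, and it is $t$-free by Lemma \ref{inv}. On every other piece $\la v,tv\ra$ vanishes. Hence $w=w_1+w_Y$ with $w_1\in V_1$ and $w_Y\in Y$.

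Let $\pi$ be the orthogonal projection of $\F_2^B$ onto the submodule $\hat Y$ of Lemma \ref{negl}. Then $w_Y$ is represented by $\pi(1_F)$, whose value at a point $c$ is $\la\pi(\{c\}),1_F\ra$. This value is zero for $c=a$, because $\pi(\{a\})$ is a $t$-invariant set of even cardinality. It is zero for $c=b$, because $\pi(\{b\})$ is $R$-invariant and the $R$-orbits in $F$ have even length. Therefore
$$\la w_1,\{a,b\}\ra=\la w,\{a,b\}\ra=1 .$$

For $v\in(\F_2^F)^0$ let $v_1\in V_1$ be the component of its class in $Q_B$. Then $v_1\in V_1^t=(1+t)V_1$, so $v_1$ has a unique representative that vanishes on $F$. Let $\ell(v)$ be the value of this representative at $b$. The linear form $\ell$ is $R$-invariant, and $\ell(1_F)=1$. We may write $\ell(v)=\la v,A\ra$, where the subset $A\subset F$ has odd cardinality and is unique up to passing to $F\setminus A$.

Thus $R$ permutes $A$ and $F\setminus A$, through a homomorphism $\delta:R\to\F_2$. Since $R$ has no fixed point in $A$, we have $\delta\ne0$. Hence $|F|=2|A|\equiv2\pmod4$, which gives the first assertion. Let $x$ be the character of an orbit of length $2$ in $F$. The group $R\cap\ker x$ fixes a point of $F$, so it lies in $\ker\delta$. It follows that $x|_R=\delta$.
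\end{proof}

\begin{lem}\label{free}
Let $(U,B)$ be stably liftable, with $Q_B=V_0\perp Y$. Let $t$ be a central involution of $U$ without fixed points, and suppose that $U$ has no fixed point in $\bar B=B/\la t\ra$.
\begin{enumerate}
\item[(i)] There is a $U$-stable piece $V_\chi$ of $V_0$ that is not $t$-free. Its orthogonal complement $V_1$ in $Q_B$ is $t$-free, and $V_1^t$ is negligible for $(U/\la t\ra,\bar B)$.
\item[(ii)] The pair $(U/\la t\ra,\bar B)$ is stably liftable.
\end{enumerate}
\end{lem}

\begin{proof}
We identify $\F_2^{\bar B}$ with the space of $t$-invariant functions on $B$. Then
$$Q_{\bar B}=(1+t)Q_B\ \subset\ \F_2^{\bar B}/\F_2\cdot1_{\bar B}\ \subset\ Q_B^t ,$$
and the scalar product of $(1+t)v$ and $(1+t)w$ in $Q_{\bar B}$ is $\la(1+t)v,w\ra$.

Put $d(V)=\dim V-2\dim(1+t)V$. This number is additive and nonnegative, and it vanishes exactly for the $t$-free modules. We have $d(Q_B)=2$. The module $Y$ is $t$-free, and so is the sum of the pieces that are not $t$-stable. On a $t$-stable piece $d$ is even. Hence exactly one $t$-stable piece $V_\chi$ is not $t$-free. It is $U$-stable, $d(V_\chi)=2$, and $V_1$ is $t$-free. We have
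$$Q_{\bar B}=(1+t)V_\chi\perp V_1^t .$$
The projection $Q_B\to V_1$ maps $\F_2^{\bar B}/\F_2\cdot1_{\bar B}$ to $V_1^t$. So $V_1^t$ is negligible by Lemma \ref{negl}. This proves (i).

It remains to lift $(1+t)V_\chi$. Its dimension $r$ is even, since it is symplectic. By Lemma \ref{inv} we have $\tilde t^2=1$. As a $\Z_2[\la\tilde t\ra]$-lattice, $\Lambda_\chi$ is the sum of $r$ regular lattices and two lattices of rank one. The eigenspaces of $\tilde t$ are symplectic and so have even dimension. Hence $\tilde t$ acts by the same sign on the two lattices of rank one. We choose $\tilde t$ so that this sign is $-1$. Its trace is nonzero, so $\tilde t$ is not conjugate to $-\tilde t$ and is central in $\tilde U_\chi$. Thus $(1+\tilde t)\Lambda_\chi$ is a $\tilde U_\chi$-stable pure sublattice, with reduction $(1+t)V_\chi$. The alternating form
$$\tfrac12\la(1+\tilde t)v,(1+\tilde t)w\ra=\la(1+\tilde t)v,w\ra$$
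on it lifts the form of $(1+t)V_\chi$.
\end{proof}

\begin{lem}\label{eight}
If $E=(\Z/2\Z)^3$ acts freely on $B$, then $(E,B)$ is not stably liftable.
\end{lem}

\begin{proof}
Suppose the contrary, and choose $Q_B=V_0\perp Y$ as in Lemma \ref{minimal}. Here the negligible modules are the free ones. Apply Lemma \ref{free}(i) to any $t\ne1$. It gives $\dim V_1^E=\frac14\dim V_1^t=\frac18\dim V_1$, so $V_1$ is free. Hence $V_0=V_\chi$ is a single piece, and it is not $t$-free for any $t\ne1$. By Lemma \ref{inv}, $\tilde E_\chi$ is elementary abelian. Choosing a section, we let $E$ act on $\Lambda=\Lambda_\chi$. The form is alternating, so every character of $E$ has even multiplicity in $\Lambda\otimes\Q$.

Let $\nu$ be the sum of the elements of $E$, and put $A=\Z_2[E]/\Z_2\nu$ and $\bar A=A/2A$. The dual lattice $A^*$ is the augmentation ideal. Write $\F_2^B=\F_2[E]\otimes\F_2^m$, so that $1_B=\nu\otimes e$ with $e=(1,\dots,1)$. If $m$ is odd, the line spanned by $e$ is an orthogonal summand of $\F_2^m$. If $m$ is even, $e$ is isotropic and lies in a nondegenerate plane. So, up to a free summand, $Q_B$ is isomorphic to $Q_E$ in the first case and to $\bar A\oplus\bar A^*$ in the second. Hence $V_0\cong Q_E$ or $V_0\cong\bar A\oplus\bar A^*$.

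If $V_0\cong Q_E$, then $\Lambda$ has rank $6$ and involves at most three characters. They agree on some $t\ne1$, which then acts trivially on $V_0$. But $Q_E$ is a faithful module.

So $V_0\cong\bar A\oplus\bar A^*$, and $\Lambda$ has rank $14$. One of the eight characters does not occur. Changing the section, we may assume that it is the trivial one, i.e., that $\nu\Lambda=0$. By lifting a generator of the summand $\bar A$, we embed $A$ in $\Lambda$ as a pure sublattice. It is multiplicity free, hence totally isotropic, and so $\Lambda/A\cong A^*$. The group
$$\Ext^1_{\Z_2[E]}(A^*,A)\cong H^2(E,A)\cong H^3(E,\Z_2)$$
is killed by $2$, so it embeds in $\Ext^1_{\Z_2[E]}(A^*,\bar A)$. The class of $\Lambda$ has zero image there, because $\bar A$ is a summand of $V_0$. Thus $\Lambda\cong A\oplus A^*$. Both summands are multiplicity free. Hence $V_0=L\oplus L'$ for two totally isotropic submodules $L$ and $L'$.

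For $v\in V_0$ let $v_L$ be its component in $L$. The invariant bilinear form $\phi(v,w)=\la v_L,w\ra$ satisfies $\phi(v,w)+\phi(w,v)=\la v,w\ra$. Since $4$ divides $|B|$, the formula $\kappa(S)=|S|/2\bmod2$ defines an invariant quadratic form on $Q_B$, whose polar form is also $\la\ ,\ \ra$. So $\lambda(v)=\kappa(v)+\phi(v,v)$ is an invariant linear form on $V_0$. Replacing $\phi$ by $\phi+\lambda\otimes\lambda$, we may assume that $\phi(v,v)=\kappa(v)$.

Fix $a\in B$, and let $\theta(t)$ be the component of $\{a\}+\{ta\}$ in $V_0$. Then $\theta$ is a $1$-cocycle, and $\zeta(s,t)=\phi(\theta(s),s\theta(t))$ is a normalized $2$-cocycle of $E$ with values in $\F_2$. Let $t\ne1$. The component of $\{a,ta\}$ in $Y$ is $t$-invariant, so it equals $y+ty$ for some $y\in Y$. As $t$ has no fixed points, $\kappa(y+ty)=\la y,ty\ra=0$. Therefore
$$\zeta(t,t)=\kappa(\theta(t))=\kappa(\{a,ta\})=1 .$$
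So the central extension of $E$ defined by $\zeta$ has a single involution. It is then cyclic or generalized quaternion, and cannot map onto $(\Z/2\Z)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We assume only that $(U,B)$ is stably liftable, and use induction on $|U|$. The subgroup $U_0$ is normal in $\Gamma$. It lies in every subgroup of index $2$ that has a fixed point. By Lemma \ref{reduce} we may therefore assume that $U_0=1$. Then every involution lies outside some maximal point stabilizer.

Suppose first that $U$ has orbits of length $2$. Let $x_1,\dots,x_r$ be their characters, one for each orbit. Their sum is $\Gamma$-invariant and hence zero. If $\bigcap\ker x_i\ne1$, this normal subgroup contains a central involution $t$. By Lemma \ref{fixed}, $r$ is then odd and all the $x_i$ have the same nonzero restriction to some subgroup $R$. This is impossible, since $\sum x_i=0$. So $\bigcap\ker x_i=1$, and $U$ is elementary abelian.

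If $|U|\ge8$, we may assume that $x_1,x_2,x_3$ are linearly independent. Choose $t$ with $x_1(t)=x_2(t)=0$ and $x_3(t)=1$. Lemma \ref{fixed} shows that $x_1=x_2$ on $R=\ker x_3$, which is false. Hence $|U|\le4$. By hypothesis $|U|\ne2$, so $|U|=4$, and both assertions hold.

Suppose now that $U$ has no orbit of length $2$. Then (ii) is trivial. Let $Z$ be the subgroup generated by the central involutions of $U$. It acts freely on $B$ by Lemma \ref{fixed}, and so $|Z|\le4$ by Lemma \ref{eight}. If $U$ has a fixed point in $B/Z$, then $U=ZR$ for a point stabilizer $R$. In this case $R$ is normal and meets $Z$ trivially. So $R=1$, and $U=Z$ has order $4$. Otherwise $(U/Z,B/Z)$ is stably liftable, by Lemma \ref{free}(ii) applied once or twice. Then (i) follows from the induction hypothesis for $U/Z\subset\Gamma/Z$.
\end{proof}

\section{Even degree}\label{even}

We return to the notation of Section \ref{odd}. We need the following consequence of Chevalley's commutator relations \cite[Lemma 7]{Howlett}: unless the simple group $G$ is $\Sp_{2l}(2)$ or $F_4(2)$, the subgroup $[U,U]$ contains $X_\beta$ for every positive root $\beta$ that is not simple.

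For $\Sp_{2l}(2)$ and $F_4(2)$ the same holds with two exceptions. These are the two non-simple positive roots of the subdiagram of type $B_2$, and their root subgroups have the same image in $U/[U,U]$. To see this, write $x_\beta$ for the generator of $X_\beta$. By the relations of type $A_2$, we have $x_\beta\in[U,U]$ whenever $\beta$ is the sum of two positive roots of its own length. The remaining roots are handled by the relation $[x_\mu,x_\nu]=x_{\mu+\nu}x_{\mu+2\nu}$ of type $B_2$.

\begin{lem}\label{radical}
Let $G\not\cong\L_2(4),\L_3(2)$, let $\alpha\in\Delta$ and put $I=\Delta\setminus\{\alpha\}$. Then $U_I$ has no $P_I$-invariant subgroup of index $2$. It has none of index $4$ either, unless $G=\Sp_6(2)$ and $\alpha$ is the middle node.
\end{lem}

\begin{proof}
In rank one $U_I=U$, and its Frattini quotient is a simple $T$-module of order at least $8$. So let the rank be at least two. Suppose that a simple $\F_2[P_I]$-module $D$ of order $2$ or $4$ is a quotient of $U_I$. Let $\pi:U_I\to D/[D,U]$ be the resulting nonzero homomorphism. Since $U_I$ has a complement in $U$, the map $\pi$ extends to $U$. Hence it kills $U_I\cap[U,U]$.

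For a connected component $I'$ of $I$ put $L_{I'}=\la X_{\pm\gamma}:\gamma\in I'\ra$. The images of these groups in $\Aut(D)$ commute with each other, are normal in the image of $P_I$, and are generated by $2$-elements. So at most one of them is nontrivial, and then it is the full group $\Aut(D)$ of order $6$. In that case $I'$ is a single node and $L_{I'}\cong\SL_2(2)$. Indeed, every other $L_{I'}$ is perfect, or is $\Sp_4(2)$, or is a quotient of $\SU_3(2)$, and none of these maps onto $\SL_2(2)$. If $L_{I'}$ acts trivially on $D$, then
\begin{equation}\label{reflect}
\pi(X_\beta)=\pi(X_{s_\gamma\beta})\quad\text{for all }\gamma\in I'\text{ and }X_\beta\subset U_I .
\end{equation}

Suppose that $\pi$ kills every root subgroup of $U_I$ other than $X_\alpha$. Then $\pi(X_\alpha)\ne0$. Each component $I'$ contains a neighbor of $\alpha$, so by \eqref{reflect} each $L_{I'}$ acts nontrivially. Hence $G$ has rank two, it has a root subgroup of order $2$, and $D/[D,U]$ has order $2$. As $G\not\cong\L_3(2)$, it is $\U_4(2)$ or ${}^3D_4(2)$. In these groups $X_\alpha$ is a simple $T$-module of order $4$ or $8$, so $\pi(X_\alpha)=0$. This is a contradiction.

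So $G$ is $\Sp_{2l}(2)$ with $l\ge3$ or $F_4(2)$, the node $\alpha$ is an end of the double bond, and $\pi(X_\beta)\ne0$ for $\beta=s_{\alpha'}\alpha$, where $\alpha'$ is the other end. Let $\gamma\ne\alpha,\alpha'$ be any node adjacent to $\alpha$ or $\alpha'$. Then $\pi(X_{s_\gamma\beta})=0$. By \eqref{reflect} the component of $\gamma$ acts nontrivially. Hence $|D|=4$, and $\gamma$ is an isolated node of $I$. This holds for all such $\gamma$ only if $G=\Sp_6(2)$ and $\alpha$ is the middle node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie} for even $|B|$]
Write $B=G/M$, where $M$ has a Sylow $2$-subgroup $R\subset U$. Then $R\ne U$. The radicals $U_{\Delta\setminus\{\alpha\}}$ generate $U$, so there is an $\alpha$ such that $U_I\not\subset R$ for $I=\Delta\setminus\{\alpha\}$. By Lemma \ref{weak}, $U_I$ has no fixed point in $B$.

Suppose that $Q_B$ is liftable. We apply Theorem \ref{two}(i) to $U_I\subset P_I$. By Lemma \ref{radical}, $G=\Sp_6(2)$ and $\alpha$ is the middle node. As this holds for every admissible choice of $\alpha$, the group $R$ contains the radicals of the other two maximal parabolic subgroups. Hence $R=U_\alpha$.

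The subgroup $R\cap U_I$ has index $2$ in $U_I$ and has a fixed point in $B$. The only root subgroup of $U_I$ that it does not contain is $X_\alpha$. The $W_I$-orbit of $\alpha$ consists of four roots. So $R\cap U_I$ has at least four conjugates under $P_I$, and each of them has a fixed point. This contradicts Theorem \ref{two}(ii).
\end{proof}

\end{document}
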